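\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=28mm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\mathbf s}
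\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}

\title[Hitchin systems with arbitrary poles and Calabi--Yau threefolds]{Hitchin systems with arbitrary poles and Calabi--Yau integrable systems in all simple types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Lee identified the framed $SL(n,\C)$-Hitchin system with simple poles and regular semisimple residues with the intermediate Jacobian fibration of a family of Calabi--Yau threefolds. We prove such an identification for every simple simply connected group and for poles of any order and any twisted or untwisted irregular type. The threefolds are smooth, affine and explicit. In types B, C, F and G no folding is needed: after the removal of one divisor, the entire integral third homology is the lattice of the Hitchin fiber. Constraints on the residues correspond to quotients of the intermediate Jacobians by affine tori.
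\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}
Diaconescu, Donagi and Pantev \cite{DDP} discovered that the smooth fibers of an ADE Hitchin system on a compact curve are intermediate Jacobians. The threefolds involved are Calabi--Yau, and they are fibered over the curve in deformations of a Kleinian singularity. Beck \cite{Be1,Be2} extended this \emph{DDP correspondence} to types B, C, F and G by folding. His threefolds carry a finite group action, and the Hitchin fiber is computed from invariants or coinvariants in their (co)homology.

Once the Higgs field has poles, the moduli space is Poisson rather than symplectic \cite{Bot,Mar}. Lee and Lee \cite{LL} found the form that the correspondence then takes. Framing the Higgs bundles at the poles turns the Hitchin fibers into semi-abelian varieties, and one obtains a semi-polarized integrable system in the sense of Kontsevich and Soibelman \cite{KS}. By \cite[Theorem 5.1]{LL}, this system is a Calabi--Yau integrable system under the following hypotheses: the group is $SL(n,\C)$, the poles are simple, the residues have distinct eigenvalues, the genus is positive, and there are at least two poles.

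We prove the correspondence for all simple types, all singularity types, all genera and any nonempty set of poles.

\subsection{Main results}
Let $G$ be a simple simply connected complex group, with maximal torus $T$, coroot lattice $\Lambda\subset\ft$ and Weyl group $W$. Let $D$ be a nonempty finite subset of a smooth connected projective curve $\Sigma$, and put $C=\Sigma\setminus D$. We call a characteristic polynomial $b$ on $C$ \emph{transversal} if its discriminant has only simple zeros on $C$. Its cameral curve $\wt C_b$ is then smooth and carries a tautological $\ft$-valued one-form $\lambda_b$. Put
\[
\Gamma_b=H_1(\wt C_b,\Lambda)^W .
\]

A \emph{singularity type} at a point of $D$ is a triple $(w,\xi,H)$; see Definition \ref{def:type}. The element $w\in W$ is the local monodromy of the eigenvalues of the Higgs field, and $\xi$ prescribes their irregular part. The torus $H\subset T$ records which components of the residue are held fixed, so that the residue is free when $H=1$. A collection $\bs$ of singularity types determines a Hitchin base $B$. It consists of transversal characteristics that are generic at $D$ within the given types. Over $B$ lies the neutral component $\cM$ of the moduli space of framed Higgs bundles of type $\bs$.

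\begin{theorem}[Propositions \ref{prop:base}, \ref{prop:cameral} and \ref{prop:form}]\label{thm:A}
For every $\bs$, the Hitchin map $\cM\to B$ is a smooth semi-polarized integrable system. Its fiber over $b$ is the semi-abelian variety $J(\Gamma_b/N_b)$, where $N_b$ is the lattice of loops around $D$ determined by the tori $H_p$. In particular $N_b=0$ if all $H_p$ are trivial.
\end{theorem}

On the Calabi--Yau side we attach a threefold $X_b\to C$ to every transversal $b$. In types ADE it is the threefold of \cite{DDP}, formed over the open curve. In the remaining types it is
\begin{equation}\label{eq:surface}
v\,y^2=f(u)+v\,g(u,v),\qquad v\neq0,
\end{equation}
with the following data.
\[
\begin{array}{c|l|l|c}
\text{type}& f& g&\text{weights of }u,v,y\\ \hline
\mathrm B_n\ (n\ge3)& u^2+a_{2n}& v^{n-1}+a_2v^{n-2}+\dots+a_{2n-2}& n,\ 2,\ n-1\\
\mathrm C_n\ (n\ge2)& u^n+a_2u^{n-1}+\dots+a_{2n}& u& 2,\ 2n-2,\ 1\\
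\mathrm F_4& u^3+a_8u+a_{12}& v+a_2u+a_6& 4,\ 6,\ 3\\
\mathrm G_2& u^3& v+a_2u+a_6& 4,\ 6,\ 3
\end{array}
\]
Here $a_i\in H^0(C,K_C^i)$ are the components of $b$ for suitable generators of the invariant polynomials. A variable of weight $i$ is a fiber coordinate on $K_C^i$. As in \cite{DDP,LL}, Calabi--Yau means smooth and quasi-projective with trivial canonical bundle.

\begin{theorem}\label{thm:B}
Let $b$ be transversal, with no condition at $D$. Then $X_b$ is an affine Calabi--Yau threefold with a natural volume form $\Omega_b$. The group $H_3(X_b,\Z)$ is torsion free, and there is an isomorphism of $\Z$-mixed Hodge structures
\[
\Psi:H_3(X_b,\Z)(-1)\xrightarrow{\ \sim\ }\Gamma_b
\qquad\text{with}\qquad
\int_\gamma\Omega_b=\frac1{|W|}\int_{\Psi\gamma}\lambda_b .
\]
Up to sign, $\Psi$ multiplies the intersection form by $|W|$.
\end{theorem}

Let $\cX\to B$ be the family of these threefolds. Let $\cJ(\cX/B)$ be the family of their homology intermediate Jacobians $J(H_3(X_b,\Z)(-1))$. Our main result is the following.

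\begin{theorem}\label{thm:main}
Let $G$, $\Sigma$, $D\ne\emptyset$ and $\bs$ be arbitrary.
\begin{enumerate}
\item If all $H_p$ are trivial, there is an isomorphism of smooth semi-polarized integrable systems
\[
\begin{tikzcd}
\cJ(\cX/B)\arrow[rr,"\cong"]\arrow[rd]&&\cM\arrow[ld]\\ &B
\end{tikzcd}
\]
It carries the symplectic form defined by the periods of $\Omega$ to the symplectic form of the moduli space.
\item In general the same holds with $\cJ(\cX/B)$ replaced by its fiberwise quotient by the affine torus $\Psi^{-1}(N)\otimes\C^*$.
\end{enumerate}
\end{theorem}

The setting of \cite{LL} is the case $G=SL(n,\C)$ with type $(1,0,1)$ at every pole; see Remark \ref{rem:compare}. At the other extreme, if no $w_p$ fixes a nonzero vector, the fibers are abelian varieties.

The hypothesis that $G$ is simply connected matches the coroot lattice that appears in homology. For a quotient of $G$ by a central subgroup, the fibers are replaced by isogenous ones. We do not know a family of threefolds over all of $B$ that realizes those lattices exactly. We also make no assertion over the discriminant.

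\subsection{Related work}
In type A, Kontsevich and Soibelman \cite[Section 8]{KS} discuss arbitrary irregular singularities by means of spectral curves and conic bundles. Related threefolds of type A appear in \cite{Sm}. The symplectic leaves of the tame $GL(n,\C)$-system are studied in \cite{LL2}. Framed $G$-Higgs bundles and their cameral data were treated in \cite{BLP}. For ADE fibrations over punctured curves in the physics literature, see \cite{LP,BGHS}. Our singularity types are modeled on twisted irregular types \cite{BY} and root valuation strata \cite{GKM}.

In the non-simply-laced types and without poles, Beck, Donagi and Wendland \cite{BDW} resolve the folded orbifolds. The intermediate Jacobians of their resolutions contain a system isogenous to the Hitchin system. Our construction instead removes the unwanted part of the homology by deleting a divisor, and this uses that $C$ is affine.

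The comparison of homology through the simultaneous resolution follows \cite{DDP,Be1}, and the differentiation of $\lambda$ follows \cite{HM,HHP}. The use of lines on rational surfaces to describe Prym varieties goes back to Kanev \cite{Kan}. The equations in types B, C and F are the classical folded deformations \cite{Sl1} in different coordinates. In type $\mathrm G_2$ we replace the usual $\mathrm D_4$ family by a family of singular $\mathrm E_6$ surfaces.

\subsection{Plan}
Section 2 recalls how periods define a semi-polarized integrable system. Section 3 constructs the Hitchin side. Section 4 studies the surfaces and defines the threefolds. Theorems \ref{thm:B} and \ref{thm:main} are proved in Section 5.

\subsection{Notation}
\begin{itemize}
\item $\Phi$ is the root system of $G$, and $\langle\,,\rangle$ is an invariant form, normalized in Section \ref{sec:groups}.
\item $\fc=\ft/W$, and $\chi$ denotes the quotient maps from $\mathfrak g$ and $\ft$ to $\fc$.
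\item A characteristic is an algebraic section $b$ of $K_C\times_{\C^*}\fc$. Its discriminant is the value on $b$ of $\prod_{\alpha\in\Phi}\alpha$.
\item $q:\wt C_b\to C$ is the cameral cover, which may be disconnected. For transversal $b$, at most one pair of roots $\pm\alpha$ vanishes at any of its points, and the stabilizer of such a point is $\langle s_\alpha\rangle$.
\item $\wt\Sigma_b$ is the smooth completion of $\wt C_b$, and $\wt D=\wt\Sigma_b\setminus\wt C_b$ is reduced.
\item Families over $B$ are holomorphic. We often omit the subscript $b$.
\end{itemize}

\section{Semi-polarized integrable systems}

A \emph{smooth semi-polarized integrable system} is a surjective submersion from a holomorphic symplectic manifold whose fibers are Lagrangian and are semi-abelian varieties with polarized abelian quotient \cite{KS,LL}.

Let $V$ be a variation of torsion-free $\Z$-mixed Hodge structures over a complex manifold $B$, of type $\{(-1,-1),(-1,0),(0,-1)\}$ and with polarized weight $-1$ quotient. Its Jacobian
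\[
J(V)=V_\cO/(F^0+V_\Z)
\]
is a family of semi-abelian varieties. If $N\subset W_{-2}V_\Z$ is a primitive local subsystem, then $J(V/N)=J(V)/(N\otimes\C^*)$.

\begin{definition}
A holomorphic section $Z$ of $V_\cO^\vee$ is an \emph{abstract Seiberg--Witten differential modulo $N$} if $\nabla Z$ maps $TB$ isomorphically onto the annihilator of $F^0+N$.
\end{definition}

For $N=0$ this is \cite[Definition 2.4]{LL}, and the next lemma is \cite[Proposition 2.5]{LL}. For a local section $\gamma$ of $V_\Z$, write $Z_\gamma$ for the function $Z(\gamma)$.

\begin{lemma}\label{lem:SW}
Such a section $Z$ gives an isomorphism $J(V/N)\cong T^*B/\{dZ_\gamma:\gamma\in V_\Z\}$. The canonical form of $T^*B$ makes $J(V/N)$ a smooth semi-polarized integrable system.
\end{lemma}

\begin{proof}
The transpose of $\nabla Z$ is an isomorphism $V_\cO/(F^0+N_\cO)\to T^*B$ that sends $\gamma$ to $dZ_\gamma$. Translation by a closed one-form preserves the canonical symplectic form, so this form descends. The fibers are Lagrangian because cotangent fibers are.
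\end{proof}

\section{Moduli space of framed Higgs bundles}

\subsection{Singularity types and the Hitchin base}
Fix a local coordinate $z$ at $p\in D$. Given $w\in W$ of order $m$, put $z=\tau^m$. A germ at $\tau=0$ of a function or one-form with values in $\ft$ or $T$ is \emph{equivariant} if pulling it back by $\tau\mapsto e^{2\pi i/m}\tau$ has the same effect as applying $w$.

\begin{definition}\label{def:type}
A \emph{singularity type} at $p$ is a triple $(w,\xi,H)$. Here $w\in W$, $\xi$ is an equivariant germ of a meromorphic $\ft$-valued one-form, and $H\subset T$ is a subtorus fixed pointwise by $w$.

Let $V_p$ be the space of equivariant germs of $\ft$-valued one-forms with at most a simple pole and with residue orthogonal to $\fh=\operatorname{Lie}H$. An element $\eta\in\xi+V_p$ is \emph{generic} if, for each root $\alpha$, the order of $\alpha(\eta)$ is the least that occurs on $\xi+V_p$.
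\end{definition}

These least orders are finite, since no root vanishes on all eigenspaces of $w$. So generic elements exist, and they are regular for small $\tau\neq0$.

\begin{example}
The type $(1,0,1)$ describes a simple pole with regular semisimple residue. The types $(1,\xi,1)$ describe all untwisted irregular poles, with no assumption on the leading coefficient. For a Levi subgroup $M\supset T$, the type $(1,0,T\cap[M,M])$ describes a semisimple residue with centralizer $M$. Types with $w\neq1$ are twisted. For instance, a Coxeter element with $\xi=0$ describes a regular nilpotent residue.
\end{example}

Fix $\bs=(w_p,\xi_p,H_p)_{p\in D}$. Suppose that $b$ is transversal and equals $\chi(\eta_p)$ near each $p$, with $\eta_p\in\xi_p+V_p$ generic. Then $\eta_p$ identifies the $\tau$-disc with a neighborhood of a point $\tilde p\in\wt\Sigma_b$. The stabilizer of $\tilde p$ is $\langle w_p\rangle$, and $\lambda_b=\eta_p$ near $\tilde p$.

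Let $\wt B$ be the set of such pairs $(b,(\eta_p))$ that satisfy the following condition.
\begin{itemize}
\item[$(*)$] Zero is the only locally constant $W$-equivariant map $\wt\Sigma_b\to\ft$ whose value at each $\tilde p$ lies in $\fh_p$.
\end{itemize}
Condition $(*)$ is automatic if one $H_p$ is trivial or if $\wt\Sigma_b$ is connected.

The finite group
\[
\prod_p\{w'\in W: w'w_p=w_pw',\ w'(\xi_p+V_p)=\xi_p+V_p\}
\]
acts freely on $\wt B$ by changing the $\eta_p$. We define $B$ to be the quotient. When all $H_p$ are trivial, $B$ is just the set of characteristics $b$ that occur. All constructions below are invariant under this group, so we may use the $\eta_p$ locally on $B$.

For $a\in\fh_p$, take a small loop around $\tilde p$ with coefficient $a$ and sum its $W$-translates. Let $N_b$ be the intersection of $\Gamma_b$ with the complex span of these classes. It is a primitive sublattice of $W_{-2}\Gamma_b$.

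\subsection{Abstract Seiberg--Witten differential}
Let $\cN$ be the sheaf on $\Sigma$ of $W$-equivariant sections of $\Omega^1_{\wt\Sigma}(\wt D)\otimes\ft$ whose residue at each $\tilde p$ is orthogonal to $\fh_p$. Then $H^0(\Sigma,\cN)$ is the annihilator of $F^0+N_b$ in $\Gamma_b^\vee\otimes\C$.

\begin{proposition}\label{prop:base}
The set $B$ is a complex manifold, over which the pairs $(\wt\Sigma_b,\wt D)$ form a smooth family. Differentiating $\lambda$ at fixed points of $C$ gives an isomorphism $T_bB\cong H^0(\Sigma,\cN)$, $\dot b\mapsto\dot\lambda$. The periods
\[
Z_\gamma=\frac1{|W|}\int_\gamma\lambda,\qquad\gamma\in\Gamma,
\]
define an abstract Seiberg--Witten differential modulo $N$.
\end{proposition}

\begin{proof}
Let $d_i$ be the degrees of $W$. Choose $k$ so large that each $\chi(\xi_p+V_p)$ consists of local sections of $\cE=\bigoplus_iK_\Sigma^{d_i}(kD)$. At a point $(b,\eta)\in\wt B$, consider the differential of $\chi$ along $\lambda$.

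We claim that it gives an isomorphism $\cN|_C\to\cE|_C$. This is clear away from the branch points. Near a ramification point for the root $\alpha$, write $\lambda=(\lambda_1,\lambda')\,dz$ with $\lambda_1dz=\alpha(\lambda)$ and $\lambda'\in\ker\alpha$. Then $(\lambda_1^2,\lambda')$ are local coordinates on $\fc$, and by transversality we may choose $z=\lambda_1^2$. A variation $(\dot b_1,\dot b')$ of these coordinates corresponds to
\[
\dot\lambda=\Big(\frac{\dot b_1}{2\lambda_1},\dot b'\Big)dz=(\dot b_1,\,2\lambda_1\dot b')\,d\lambda_1 .
\]
These are exactly the equivariant holomorphic forms, which proves the claim. Thus $\cN$ is a subsheaf of $\cE$, and the quotient $\mathcal Q$ is supported on $D$.

Next, $H^1(\Sigma,\cN)=0$. Indeed, every component of $\wt\Sigma$ meets $\wt D$, so $H^1(\wt\Sigma,\Omega^1(\wt D))=0$. Hence $H^1(\Sigma,\cN)$ is the cokernel of the residue map
\[
H^0(\wt\Sigma,\Omega^1(\wt D)\otimes\ft)^W\to\bigoplus_p\fh_p^* .
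\]
The residue theorem is the only constraint on residues. So this cokernel is dual to the space in $(*)$, which is zero.

Choose small closed discs $\Delta_p$ on which $\xi_p$ and $\eta_p$ converge and on which no $\alpha(\eta_p)$ vanishes away from the center. Let $V_p(\Delta_p)$ and $\cE(\Delta_p)$ be the Banach spaces of sections that are holomorphic in the interior and continuous up to the boundary. Consider the polynomial map
\[
H^0(\Sigma,\cE)\times\prod_p\big(\xi_p+V_p(\Delta_p)\big)\to\prod_p\cE(\Delta_p),
\qquad (b',\eta')\mapsto\big(b'-\chi(\eta'_p)\big)_p .
\]
At $(b,\eta)$ its derivative has kernel $H^0(\Sigma,\cN)$. Its cokernel is that of $H^0(\cE)\to H^0(\mathcal Q)$, which vanishes because $H^1(\cN)=0$. By the implicit function theorem, the zero set is locally a manifold with tangent space $H^0(\Sigma,\cN)$. Shrinking the discs induces an injective immersion between manifolds of the same dimension, so it does not change the germ.

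For nearby points of the zero set, $\eta'_p$ is generic and regular on the punctured disc, and $b'$ is transversal outside the discs. The cameral curves are $W\times_{\langle w_p\rangle}\{\tau\text{-disc}\}$ over $\Delta_p$. They therefore form a smooth family, and $(*)$ persists. This gives charts on $\wt B$, and hence on $B$.

Finally, represent $\gamma$ by a cycle avoiding the ramification points, and transport it without changing its image in $C$. The derivative of $\int_\gamma\lambda$ is then $\int_\gamma\dot\lambda$, which proves the last assertion.
\end{proof}

\subsection{Cameral description}
Choose a line bundle $L$ on $\Sigma$ and an algebraic isomorphism $L^2|_C\cong K_C$. The Kostant slice \cite{Kos} gives the Hitchin section $(E_0,\theta_b)$. The $G$-bundle $E_0$ is induced from $L$ by the principal cocharacter and does not depend on $b$. The Higgs field $\theta_b$ is meromorphic on $\Sigma$, regular on $C$, and has characteristic $b$.

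We use the following form of \cite[Theorem 11.6]{DG}; see also \cite[Proposition 2.4.7]{Ngo}. Two regular Higgs fields with the same characteristic are locally isomorphic. Their local automorphisms are the $W$-equivariant maps $\hat\jmath$ from the cameral cover to $T$ such that $\alpha(\hat\jmath)\ne-1$ at the fixed points of $s_\alpha$. For simply connected $G$ this last condition is automatic, since $T^{s_\alpha}=\ker\alpha$.

An automorphism $j$ of $(E_0,\theta_b)$ on a punctured neighborhood of $p$ thus corresponds to an equivariant $T$-valued function $\hat\jmath(\tau)$. We call $j$ \emph{small} if $\hat\jmath$ is holomorphic at $\tau=0$ and $\hat\jmath(0)\in H_p$.

\begin{definition}
A \emph{framed Higgs bundle of type $\bs$} over $b\in B$ consists of a holomorphic $G$-Higgs bundle $(E,\theta)$ on $C$ with characteristic $b$, together with isomorphisms $\delta_p:(E,\theta)\to(E_0,\theta_b)$ on punctured neighborhoods of the points $p\in D$. Each $\delta_p$ is given up to small automorphisms. Families over a complex manifold are defined in the same way, locally on the parameter space.
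\end{definition}

The $\delta_p$ extend $E$ to $\Sigma$ so that $\theta$ is meromorphic, and small automorphisms are meromorphic. By GAGA, these objects are algebraic Higgs bundles on $C$ with a normal form at each pole. We write $\cM$ for the union, over $b\in B$, of the components of the Hitchin fibers that contain $(E_0,\theta_b)$.

\begin{proposition}\label{prop:cameral}
The isomorphism classes of framed Higgs bundles of type $\bs$ are parametrized by a smooth commutative group over $B$, and $\cM\cong J(\Gamma/N)$.
\end{proposition}

\begin{proof}
First, $\theta$ is regular at every point of $C$. At a branch point, the centralizer of its semisimple part has semisimple rank one. If $\theta$ were not regular there, it would be semisimple. The discriminant on $\mathfrak g$ vanishes to order two at such an element, which contradicts transversality.

Consequently every framed Higgs bundle is locally isomorphic on $\Sigma$ to the model $(E_0,\theta_b)$. So framed Higgs bundles are torsors under the automorphism sheaf $\cT$ of the model. This is the sheaf of $W$-equivariant holomorphic maps from $\wt\Sigma$ to $T$ with value in $H_p$ at $\tilde p$. The same description holds in families.

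Suppose first that all $H_p$ are trivial. Consider $T$-bundles on $\wt\Sigma$ trivialized along $\wt D$. They have no automorphisms and are parametrized by the smooth group $\operatorname{Pic}(\wt\Sigma/B,\wt D)\otimes\Lambda$. Its $W$-fixed locus is smooth over $B$ and, by rigidity, parametrizes the $W$-equivariant objects. The $\cT$-torsors are those equivariant objects that are locally trivial over $\Sigma$.

At $\tilde p$ there is no obstruction to local triviality, since germs of $T$-valued functions with value $1$ form a uniquely divisible group. At a ramification point in $\wt C$, the obstruction lies in the finite group $H^1(\langle s_\alpha\rangle,T)$ and is locally constant in families. Hence the $\cT$-torsors form an open and closed subgroup of the fixed locus. By the exponential sequence, its fiberwise identity component is
\begin{equation}\label{eq:exp}
H^1\big(\wt\Sigma,\cO(-\wt D)\otimes\ft\big)^W\big/\,2\pi i\,H^1_c(\wt C,\Lambda)^W .
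\end{equation}
Poincar\'e and Serre duality identify this group with $J(\Gamma)$.

In general, $\cT$ is an extension of the skyscraper sheaf $\prod_pH_p$ by the sheaf just considered. So we must divide by the action of $\prod_pH_p$ on the trivializations along $\wt D$. The image of this torus in $J(\Gamma)$ is $N\otimes\C^*$.
\end{proof}

\subsection{The symplectic form}
Consider a family over a small ball $U$, and let $d$ denote the differential along $U$. By the Oka principle, $E$ is holomorphically trivial on $C\times U$. Fix a trivialization, and fix trivializations of $E_0$ near $D$ that do not depend on the parameter. The framings become $G$-valued functions $g_p$ on punctured discs, with $\theta_b=\Ad(g_p)\theta$. Put
\begin{equation}\label{eq:Theta}
\Theta=\sum_{p\in D}\Res_p\langle\theta,g_p^{-1}dg_p\rangle,\qquad\omega=-d\Theta ,
\end{equation}
where $\Res$ is the contour integral divided by $2\pi i$. This is the usual Serre duality formula for the Liouville form on the cotangent bundle of the moduli space of bundles with level structure \cite{Mar}.

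\begin{proposition}\label{prop:form}
The form $\omega$ is well defined on $\cM$. There is a symplectic isomorphism of groups over $B$
\[
\cM\cong T^*B/\{dZ_\gamma:\gamma\in\Gamma\}.
\]
\end{proposition}

\begin{proof}
Changing the trivialization of $E$ by $k:C\times U\to G$ changes $\Theta$ by $-\sum_p\Res_p\langle\theta,k^{-1}dk\rangle$. This vanishes by Stokes' theorem.

Now replace $g_p$ by $jg_p$, where $j$ is any automorphism of the model on the punctured disc. On the $\tau$-disc write $\theta_b=\Ad(h)\eta_p$ and $j=h\hat\jmath h^{-1}$. The terms involving $h^{-1}dh$ cancel, because $\hat\jmath$ fixes $\eta_p$. So $\Theta$ changes by
\begin{equation}\label{eq:change}
\Res_p\langle\theta_b,j^{-1}dj\rangle=\frac1{m_p}\Res_{\tau=0}\langle\eta_p,\hat\jmath^{-1}d\hat\jmath\rangle ,
\end{equation}
where $m_p$ is the order of $w_p$. If $j$ is small, then $\hat\jmath^{-1}d\hat\jmath$ is holomorphic with value in $\fh_p$ at $\tau=0$. We may then replace $\eta_p$ by $\xi_p$ in \eqref{eq:change}, and the result is a closed form. Thus $\omega$ is well defined.

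Since $\wt C$ is affine, every class in the numerator of \eqref{eq:exp} is represented by equivariant meromorphic $\ft$-valued germs $\phi_p(\tau)$. Locally these can be chosen to depend holomorphically on the class and on $b$. The corresponding framed Higgs bundle is the model with its framings changed by $\hat\jmath=\exp\phi_p$. The form $\Theta$ vanishes on the model, so \eqref{eq:change} gives
\[
\Theta=\sum_p\frac1{m_p}\Res\langle\eta_p,d\phi_p\rangle,
\qquad
\omega=d\Big(\sum_p\frac1{m_p}\Res\langle d\eta_p,\phi_p\rangle\Big).
\]
The one-form in parentheses is the pullback of the tautological form of $T^*B$ under
\[
\phi\longmapsto\Big(\dot\lambda\mapsto\frac1{|W|}\sum_{x\in\wt D}\Res_x\langle\dot\lambda,\phi\rangle\Big).
\]
By Serre duality and Proposition \ref{prop:base}, this map identifies the relative Lie algebra of $\cM$ with $T^*B$. Serre duality is compatible with Poincar\'e duality, so it sends the lattice in \eqref{eq:exp} to $\{dZ_\gamma\}$.
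\end{proof}

Together with Lemma \ref{lem:SW}, this proves Theorem \ref{thm:A}.

\begin{rem}\label{rem:compare}
Suppose that all $w_p$ are trivial. Over $\wt B$, our framings are then the same as diagonalizations. Indeed, let $e$ be the principal nilpotent element on which the Kostant slice is based. There are unique meromorphic functions $n_\pm$ with values in opposite maximal unipotent subgroups such that
\[
\theta_b=\Ad(n_+)(e\,dz+\eta_p),\qquad e\,dz+\eta_p=\Ad(n_-)\eta_p .
\]
For $h=n_+n_-$ we have $\langle\eta_p,h^{-1}dh\rangle=d\langle e\,dz,\log n_+\rangle$. So passing from $g_p$ to the diagonalization $h^{-1}g_p$ does not change $\omega$.

For the type $(1,0,1)$, it follows that $\cM\times_B\wt B$ is the neutral component of the space of diagonally framed Higgs bundles of \cite{BLP,LL}, with its usual symplectic form. For $G=SL(n,\C)$, the base $B$ is the locus $B^{ur}$ of \cite{LL}. The space $\cM$ is the relative Prym variety of the punctured spectral curves, which is the model for the unordered moduli space used in the proof of \cite[Theorem 5.1]{LL}.
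\end{rem}

\section{Calabi--Yau integrable systems}

\subsection{An auxiliary group}\label{sec:groups}
We embed $G$ in a simply connected, simply laced group $\wh G$. In types ADE we take $\wh G=G$. Otherwise we use
\[
Spin(2n+1)\subset Spin(2n+2),\quad Sp(2n)\subset SL(2n),\quad \mathrm F_4\subset\mathrm E_6,\quad\mathrm G_2\subset\mathrm F_4\subset\mathrm E_6 .
\]
The last embedding factors through $Spin(8)$. Objects attached to $\wh G$ carry a hat. We choose $\wh T\supset T$, so that $\Lambda=\wh\Lambda\cap\ft$. We normalize $\langle\,,\rangle$ so that the coroots of $\wh G$ have square $2$.

Each root of $\wh G$ restricts on $T$ to a root of $G$ or to zero, and every root of $G$ arises in this way. Outside type $\mathrm G_2$, no root restricts to zero. In that case a root $\alpha$ of $G$ has one preimage or two orthogonal preimages $\beta_i$, and $s_\alpha$ acts on $\wh T$ as $\prod_is_{\beta_i}$. In type $\mathrm G_2$ we have $\mathfrak e_6=\mathfrak g_2\oplus\mathfrak{sl}_3\oplus(\mathbf7\otimes\mathbf8)$, and the roots vanishing on $\ft$ form a Levi subsystem of type $2\mathrm A_2$.

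Let $P$ be the center of the centralizer of $T$ in $\wh G$, and let $\fz=\operatorname{Lie}P$. Outside type $\mathrm G_2$ we have $P=\wh T$. In type $\mathrm G_2$ we have $P=T\times Z(\wh G)$, because Levi subgroups of an adjoint group have connected center and $\mathrm G_2$ has trivial center. In all cases $W$ acts on $P$ through elements of $\wh W$.

For $t\in\wh\ft$, let $\wh\Phi_t$ be the set of roots vanishing on $t$. Let $P_t\subset\wh T$ be their common kernel. If $t\in\ft$ is regular for $G$, then $P_t=P$.

\begin{lemma}\label{lem:fixed}
If $\pm\alpha$ are the only roots of $G$ vanishing on $t\in\ft$, then $P_t=P^{s_\alpha}$.
\end{lemma}

\begin{proof}
Outside type $\mathrm G_2$, the set $\wh\Phi_t=\{\pm\beta_i\}$ is a Levi subsystem. So the $\beta_i^\vee$ are part of a basis of $\wh\Lambda$. Since $s_\alpha(x)=x\prod_i\beta_i^\vee(\beta_i(x))^{-1}$, the element $x$ is fixed exactly when all $\beta_i(x)=1$. In type $\mathrm G_2$, both groups equal $\ker(\alpha|_T)\times Z(\wh G)$.
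\end{proof}

\subsection{The surfaces}
We recall the standard facts on the semiuniversal deformation $\wh\cS\to\wh\fc$ of the Kleinian singularity of $\wh G$. They can be found in \cite{Sl1,Sl2} and \cite[Theorem 1]{KM}; for (S3) see \cite{Ya}.

The space $\wh\cS$ is a weighted homogeneous hypersurface in $\C^3\times\wh\fc$, where $\wh\ft$ has weight one. The three coordinates have positive integer weights, whose sum exceeds the degree of the equation by one. For $SL(n,\C)$ the equation is $x_1x_2=x_3^n+\cdots$, and any weights $(k,n-k,1)$ may be used. We take $k=1$ if $G=SL(n,\C)$, as in \cite{LL}, and $k=2$ if $G$ is symplectic. We write $\wh S_t$ for the fiber over the image of $t\in\wh\ft$.

\begin{itemize}
\item[(S1)] There is a smooth, topologically trivial, $\C^*$-equivariant family $\wt\cS\to\wh\ft$ with a proper equivariant map to $\wh\cS$. On fibers this map is the minimal resolution $\psi_t:\wt S_t\to\wh S_t$.
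\item[(S2)] The reduced homology of $\wt S_t$ is $H_2(\wt S_t,\Z)=\wh\Lambda$, with intersection form $-\langle\,,\rangle$. Every class in $H^2(\wt S_t,\Z)$ is the Chern class of an equivariant line bundle on $\wt\cS$. The exceptional curves of $\psi_t$ represent the coroots of a base of $\wh\Phi_t$. For regular $t$ and $w\in\wh W$, the map $\psi_{wt}^{-1}\psi_t$ acts on $\wh\Lambda$ as $w$.
\item[(S3)] The relative Poincar\'e residue form $\nu$ has weight one and lifts to a relative symplectic form on $\wt\cS$. After scaling $\nu$ by a constant, its period on $a\in H_2(\wt S_t,\Z)$ is $\langle t,a\rangle$.
\item[(S4)] Near a node with exceptional class $\beta^\vee$, the family is analytically isomorphic to $x_1^2+x_2^2+x_3^2=\beta(t)^2$.
\end{itemize}

\begin{lemma}\label{lem:equations}
In the non-simply-laced types, the $a_i$ can be identified with homogeneous coordinates on $\fc$ so that the pullback of $\wh\cS$ to $\fc$ is $vy^2=f(u)+vg(u,v)$.
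\end{lemma}

\begin{proof}
We first embed the affine space $\mathfrak a$ with coordinates $a_i$ in $\wh\fc$.

In type $\mathrm B_n$, the equation is, up to scaling the variables, the $\mathrm D_{n+1}$ normal form of \cite{KM} with the coefficient of $y$ set to zero. That coefficient is the Pfaffian, which vanishes on $\ft$.

In type $\mathrm C_n$, put $x=y^2-u$ and $v'=v+(f(y^2)-f(y^2-x))/x$. The equation becomes $xv'=f(y^2)$.

In type $\mathrm F_4$, put $x=v-\frac12(y^2-a_2u-a_6)$. The equation becomes
\[
x^2=\tfrac14(y^2-a_2u-a_6)^2-u^3-a_8u-a_{12}.
\]
Translate $u$ by a multiple of $a_2^2$ to remove the term in $u^2$. We obtain the deformation of the $\mathrm E_6$ singularity by $uy^2,y^2,u,1$, whose coefficients are related to the $a_i$ by a triangular change of variables.

In types $\mathrm C_n$ and $\mathrm F_4$, therefore, $\mathfrak a$ is the locus where the coordinates of odd weight vanish. It contains the image of $\ft$ because $-1\in W$.

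In type $\mathrm G_2$, the space $\mathfrak a$ is the plane $a_8=a_{12}=0$ in the previous family. For $a_6\ne0$ the surface has two $\mathrm A_2$ points, at $u=v=0$, $y^2=a_6$. All Levi subsystems of type $2\mathrm A_2$ in $\mathrm E_6$ are conjugate. So by (S2), $\mathfrak a$ is contained in the image of $\ft$.

In each case, $\mathfrak a$ and the image of $\ft$ are closed, irreducible and of the same dimension, hence equal. We get a graded injection $\C[\mathfrak a]\to\C[\fc]$. The weights of the $a_i$ are the degrees of $W$, so the two rings have the same Hilbert series and the injection is bijective.
\end{proof}

For $t\in\ft$, let $Y_t\subset\wh S_t$ be the reduced curve $v=0$. It is the disjoint union of the affine lines $\{v=0,\ u=u_i\}$, where $u_i$ runs over the distinct roots of $f$. In types ADE we put $Y_t=\emptyset$.

We use the discrete coefficient groups $A=\C$ and $A=\C^*$. By Poincar\'e duality, $H^2_c(\wt S_t,A)=\wh\Lambda\otimes A$, which is $\wh\ft$ or $\wh T$.

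\begin{lemma}\label{lem:fiber}
For $t\in\wh\ft$ we have $H^k_c(\wh S_t,A)=0$ unless $k\in\{2,4\}$. The map $\psi_t^*$ identifies $H^2_c(\wh S_t,\C^*)$ with $P_t$, and $H^2_c(\wh S_t,\C)$ with $\operatorname{Lie}P_t$. Moreover, $\psi_{wt}^*=w\circ\psi_t^*$ for all $t$ and all $w\in\wh W$.
\end{lemma}

\begin{proof}
The exceptional fibers of $\psi_t$ are trees of rational curves. Hence $H^k_c(\wh S_t,A)=0$ for $k\le1$, and there is an exact sequence
\[
0\to H^2_c(\wh S_t,A)\to\wh\Lambda\otimes A\to A^l\to H^3_c(\wh S_t,A)\to0 .
\]
Up to sign, the middle map is given by the $l$ simple roots of $\wh\Phi_t$. It is surjective because these roots are independent and $A$ is divisible. This proves the first two statements.

For the last one, extend a class on $\wh S_t$ to a local section of the direct image with compact supports on $\wh\fc$. Its pullbacks near $t$ and near $wt$ are constant sections of $\wh\Lambda\otimes A$. By (S2) they differ by $w$ at regular points, and so they differ by $w$ everywhere.
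\end{proof}

The next lemma shows that the lines cut out exactly the Cartan subalgebra of $G$.

\begin{lemma}\label{lem:lines}
Let $t\in\ft$ be regular for $G$. Then the kernel of $\fz=H^2_c(\wh S_t,\C)\to H^2_c(Y_t,\C)$ is $\ft$.
\end{lemma}

\begin{proof}
There is nothing to prove in types ADE. In types B, C and F the surface $\wh S_t$ is smooth. The polynomial $f$ then has distinct roots, since a multiple root would give a singular point with $v=0$ and $y^2=g(u,0)$. In type $\mathrm G_2$ there is a single line. So in all cases the lines form a covering space of the regular locus of $\ft$.

Let $\mu_\ell:\fz\to H^2_c(\ell,\C)=\C$ be the restriction to a line $\ell$. This linear form is locally constant in $t$. The involution $\iota:y\mapsto-y$ preserves $\ell$, so $\mu_\ell\circ\iota^*=\mu_\ell$. It lifts to $\wt S_t$ and sends $\nu$ to $-\nu$. By (S2) and (S3), the isomorphism $H^2_c(\wt S_t,\C)\to H^2(\wt S_t,\C)$ takes the vector $t$ to $\pm[\nu]$. Hence $\iota^*t=-t$ and $\mu_\ell(t)=0$. Letting $t$ vary in an open subset of $\ft$, we get $\mu_\ell|_\ft=0$.

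This finishes type $\mathrm G_2$, where $\fz=\ft$. In the other types let $k=\deg f$, so that $\dim\fz-\dim\ft=k-1$. In the coordinate $y'=y^2-g(u,v)$, the quotient $\wh S_t/\iota$ is the smooth $\mathrm A_{k-1}$ surface $vy'=f(u)$. Its $H^2_c$ has dimension $k-1$ and injects into the $H^2_c$ of its $k$ lines $v=0$. Indeed, the standard sphere over a path from $u_i$ to $u_j$ meets the $i$-th and $j$-th lines once, with opposite signs, and misses the others.

Since $H^2_c(\wh S_t/\iota,\C)=H^2_c(\wh S_t,\C)^\iota$, our map has rank at least $k-1$. Its kernel is therefore exactly $\ft$.
\end{proof}

\subsection{Construction}
Let $b$ be transversal. Twist $\wh\cS\to\wh\fc$ by $K_C$ and pull it back along $b$. This gives a hypersurface $\wh X$ in a sum of three powers of $K_C$, with projection $\wh\pi:\wh X\to C$. Let $Y\subset\wh X$ be the reduced divisor $v=0$, which is empty in types ADE, and define
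\[
X=X_b=\wh X\setminus Y .
\]
When it is nonempty, $Y$ is the total space of a line bundle, with fiber coordinate $y$, over the curve $R=\{f(u)=0\}$. The projection $r:R\to C$ is finite, and $R$ has no isolated points.

\begin{proposition}\label{prop:CY}
The threefold $X$ is smooth and affine. The local forms $dz\wedge\nu$, computed in the trivialization of $K_C$ by $dz$, glue to a nowhere vanishing three-form $\Omega$.
\end{proposition}

\begin{proof}
The variety $\wh X$ is affine, and $X$ is the nonvanishing locus of a section of a line bundle on it. So $X$ is affine.

We claim that every singular point of a fiber of $X\to C$ is a node whose root $\beta$ restricts to a root $\alpha$ of $G$. Outside type $\mathrm G_2$, this follows from (S2) and Section \ref{sec:groups}. In type $\mathrm G_2$ the fiber is
\[
y^2=v+a_2u+a_6+u^3/v,\qquad v\neq0 .
\]
At a singular point $v^2=u^3$, so $u\neq0$. The Hessian of the right side in $(u,v)$ is $3u^4/v^4\neq0$, so the point is a node. Its roots $\pm\beta$ form a component of $\wh\Phi_t$ of type $\mathrm A_1$. They therefore do not lie in the subsystem $2\mathrm A_2$, and they restrict to roots of $G$. This proves the claim.

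By (S4), near such a node $X$ is given by $x_1^2+x_2^2+x_3^2=(\alpha(\lambda)/dz)^2$. The right side has a simple zero on $C$ by transversality. Hence $X$ is smooth.

The form $dz\wedge\nu$ is the Poincar\'e residue of a local volume form on the ambient space, so it vanishes nowhere on $X$. It is independent of $z$ because $\nu$ has weight one.
\end{proof}

The construction works in families and gives a smooth holomorphic family $\Pi:\cX\to B$. For $G=SL(n,\C)$ with simple poles, $X_b$ is the part over $C$ of the threefold of \cite{LL}, and it has the same third homology \cite[Section 4.2]{LL}.

\section{Meromorphic DDP correspondence}

\subsection{Isomorphism of mixed Hodge structures}
Twist $\wt\cS\to\wh\ft$ by $q^*K_C$ and pull it back along $\lambda$. We obtain a smooth fibration $\wt\pi:\wt X\to\wt C$ and a proper map $\psi:\wt X\to\wh X$ of degree $|W|$.

By (S1) and (S2), the sheaves $R^k\wt\pi_!\Z$ are constant and vanish unless $k\in\{2,4\}$. The Leray spectral sequence gives $H^3_c(\wt X,A)=H^1_c(\wt C,\wh\Lambda\otimes A)$ for $A=\Z,\C,\C^*$. We define
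\[
\Psi_A:H^3_c(X,A)\longrightarrow H^3_c(\wh X,A)\xrightarrow{\ \psi^*\ }H^3_c(\wt X,A)=H^1_c(\wt C,\wh\Lambda\otimes A).
\]
By Poincar\'e duality on $X$ and on $\wt C$, the map $\Psi_\Z$ becomes $\Psi:H_3(X,\Z)\to H_1(\wt C,\wh\Lambda)$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first assertion is Proposition \ref{prop:CY}. Below we use several times that $C$ is not compact: a constructible sheaf on $C$ with no nonzero section of finite support has $H^0_c=0$.

\smallskip
\noindent\textbf{Step 1.} \emph{For $A=\C$ and $A=\C^*$, we have $H^2_c(X,A)=0$ and $\Psi_A$ is injective.}

Put $P_{\C^*}=P$ and $P_\C=\fz$. By base change and Lemma \ref{lem:fiber}, the map $\psi^*$ embeds $R^2\wh\pi_!A$ in
\[
\mathcal F_A:=(q_*P_A)^W\subset q_*(\wh\Lambda\otimes A).
\]
The stalk of $\mathcal F_A$ is $P_A$ at an unbranched point and $P_A^{s_\alpha}$ at a branch point. So Lemma \ref{lem:fixed} gives $R^2\wh\pi_!A=\mathcal F_A$. The only other nonzero direct image is in degree four. Hence
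\[
H^2_c(\wh X,A)=H^0_c(C,\mathcal F_A)=0,\qquad H^3_c(\wh X,A)=H^1_c(C,\mathcal F_A).
\]

A local section of $q_*(\wh\Lambda\otimes A)$ that lies in $\mathcal F_A$ outside a finite set lies in $\mathcal F_A$ everywhere. The quotient sheaf thus has no section of finite support, and its $H^0_c$ vanishes. It follows that $\psi^*$ is injective on $H^3_c$.

Finally, $H^k_c(Y,A)=H^{k-2}_c(R,A)$ vanishes for $k\le2$, since $R$ is an affine curve without isolated points. So $H^k_c(X,A)\to H^k_c(\wh X,A)$ is injective for $k\le3$. This completes the step.

\smallskip
\noindent\textbf{Step 2.} \emph{The image of $\Psi_\C$ is $H^1_c(\wt C,\ft)^W$.}

By Step 1, $H^3_c(X,\C)$ is the kernel of $H^3_c(\wh X,\C)\to H^3_c(Y,\C)$. This map is obtained by applying $H^1_c(C,-)$ to the restriction map of sheaves
\[
\rho:(q_*\fz)^W\to r_*\C .
\]
Write $\fz=\ft\oplus\ft'$ as $W$-modules, and let $i$ be the inclusion of the unbranched locus in $C$. By Lemma \ref{lem:lines}, the map $i^*\rho$ vanishes on the summand given by $\ft$ and is injective on the summand given by $\ft'$.

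The sheaf $r_*\C$ has no section of finite support, so $\rho$ vanishes on $(q_*\ft)^W$. The local system $i^*r_*\C$ has finite monodromy, so the injection on the second summand has a retraction. Apply $i_*$ to this retraction and compose with $r_*\C\to i_*i^*r_*\C$. Since $(q_*\ft')^W=i_*i^*(q_*\ft')^W$, we see that $\rho$ is split injective on $(q_*\ft')^W$.

The kernel of $H^1_c(\rho)$ is therefore $H^1_c(C,(q_*\ft)^W)=H^1_c(\wt C,\ft)^W$.

\smallskip
\noindent\textbf{Step 3.} \emph{The map $\Psi$ is a bijection onto $\Gamma_b$.}

By Step 1, the exponential sequence of coefficient groups gives an exact sequence
\[
0\to H^3_c(X,\Z)\to H^3_c(X,\C)\to H^3_c(X,\C^*).
\]
In particular $H^3_c(X,\Z)$ is torsion free and $\Psi$ is injective. Suppose that $x\in H^3_c(X,\C)$ and that $\Psi_\C(x)$ is integral. Then $\Psi_{\C^*}$ kills the image of $x$ in $H^3_c(X,\C^*)$. Since $\Psi_{\C^*}$ is injective, $x$ is integral. By Step 2, the image of $\Psi$ is
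\[
H_1(\wt C,\wh\Lambda)\cap H_1(\wt C,\ft)^W=H_1(\wt C,\wh\Lambda\cap\ft)^W=\Gamma_b .
\]

\smallskip
\noindent\textbf{Step 4.} \emph{Hodge structures.}

Extension by zero and proper pullback are morphisms of mixed Hodge structures on cohomology with compact supports. By (S2), each $\mu\in\wh\Lambda^\vee$ is the fiberwise Chern class of an algebraic line bundle $L_\mu$ on $\wt X$. Up to sign, the $\mu$-component of the identification $H_3(\wt X,\Z)=H_1(\wt C,\wh\Lambda)$ is
\[
\gamma\mapsto\wt\pi_*\big(c_1(L_\mu)\cap\gamma\big).
\]
This is a morphism $H_3(\wt X,\Z)(-1)\to H_1(\wt C,\Z)$. So $\Psi:H_3(X,\Z)(-1)\to\Gamma_b$ is a bijective morphism of mixed Hodge structures, and hence an isomorphism.

\smallskip
\noindent\textbf{Step 5.} \emph{Periods and intersection forms.}

The map $\psi^{-1}(X)\to X$ is proper of degree $|W|$ between smooth threefolds. The class $\Psi\gamma$ is the image in $\wt X$ of the transfer $\psi^!\gamma$. The form $\psi^*\Omega$ extends to the holomorphic form $\wt\Omega=q^*dz\wedge\nu$ on $\wt X$. By the projection formula,
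\[
\int_{\psi^!\gamma}\wt\Omega=|W|\int_\gamma\Omega,\qquad\psi^!\gamma\cdot\psi^!\gamma'=|W|\,\gamma\cdot\gamma' .
\]
The group $H_3(\wt X,\Z)$ is generated by tubes obtained by carrying a class $a\in\wh\Lambda$ around a loop $c$ in $\wt C$. By (S3), the period of $\wt\Omega$ on such a tube is $\int_c\langle\lambda,a\rangle$. We absorb the orientation sign in $\nu$. By (S2), two tubes have intersection number $\pm(c\cdot c')\langle a,a'\rangle$, with a universal sign. This proves the remaining assertions.
\end{proof}

\subsection{Isomorphism of semi-polarized integrable systems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The varieties $X$, $\wh X$, $\wt X$ and the map $\psi$ are all defined in families over $B$. So the maps $\Psi$ are the stalks of a morphism from $R^3\Pi_!\Z$ to the local system with fibers $H_1(\wt C_b,\wh\Lambda)$. By Theorem \ref{thm:B}, this morphism is an isomorphism onto $\Gamma$. Hence the groups $H_3(X_b,\Z)(-1)$ form a variation of mixed Hodge structures isomorphic to $\Gamma$.

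This isomorphism matches the semi-polarizations, once the one on $\Gamma$ is divided by $|W|$. It also identifies the period $\int_\gamma\Omega$ with $Z_{\Psi\gamma}$. By Proposition \ref{prop:base}, the form $\Omega$ therefore defines an abstract Seiberg--Witten differential modulo $\Psi^{-1}(N)$. Lemma \ref{lem:SW} and Proposition \ref{prop:form} now give symplectic isomorphisms of families of semi-abelian varieties
\[
\cJ(\cX/B)\big/\big(\Psi^{-1}(N)\otimes\C^*\big)\ \cong\ T^*B/\{dZ_\gamma:\gamma\in\Gamma\}\ \cong\ \cM .
\]
This is (2). If all $H_p$ are trivial, then $N=0$ and we obtain (1).
\end{proof}

\end{document}
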